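\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\e}{\varepsilon}
\newcommand{\tb}{\tilde\beta}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Normality of regular Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which regular Hessenberg varieties are normal, for every
simple group and every regular element of its Lie algebra. This extends
a theorem of Abe and Insko on regular nilpotent elements in type $A$.
\end{abstract}
\maketitle

\section{Statement of the result}

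We work over the complex numbers. Let $G$ be a simple algebraic group of
rank $r$, with maximal torus and Borel subgroup $T\subset B$, and Lie
algebras $\ft\subset\fb\subset\fg$. Let $\Delta\subset\Phi^+\subset\Phi$
be the simple roots, the positive roots and the roots, and let $W$ be the
Weyl group. We write $c_\beta(\gamma)$ for the coefficient of
$\beta\in\Delta$ in a root $\gamma$, and we order the roots
coefficientwise. For $R\subset\Phi$ we put
$\fg_R=\bigoplus_{\gamma\in R}\fg_\gamma$.

Fix a lower order ideal $I\subset\Phi^+$ containing $\Delta$, and let
$H=\fb\oplus\fg_{-I}$. An element $x\in\fg$ is regular if its centralizer
$\fz(x)$ has dimension $r$. It then defines the \emph{regular Hessenberg
variety}
$$X(x)=\{gB\in G/B,\ \Ad(g^{-1})x\in H\},$$
which is irreducible of dimension $|I|$ \cite{pr2,afz}.

This variety is smooth when $x$ is semisimple \cite{dps}. When $x$ is
nilpotent and $I=\Delta$ it is the Peterson variety, and Kostant observed
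that it need not be normal \cite{ko2}. For $SL_n$, Insko and Yong showed
that the Peterson variety is normal only if $n\le3$ \cite{iy}. This raises
the problem of deciding which regular Hessenberg varieties are normal. Call
a simple root $\alpha$ \emph{isolated} if $\alpha+\beta\notin I$ for all
$\beta\in\Delta$. Abe and Insko solved the problem for nilpotent matrices,
by a study of their Jacobians. In our notation their result reads as follows.

\medskip\noindent{\bf Theorem \cite{ai}.} {\em In type $A$, for $x$ regular
nilpotent, $X(x)$ is normal if and only if no inner node of the Dynkin
diagram is isolated.}

\medskip
In arbitrary type, Insko, Precup and Woo have studied the singular points of
$X(x)$ for the smallest ideal $I=\Delta$ \cite{ipw}. For a general ideal,
to our knowledge, no normality criterion was known outside type $A$, nor in
type $A$ for elements that are neither nilpotent nor semisimple. We give one
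that covers all cases.

Fix $\alpha\in\Delta$. For each simple root $\beta\ne\alpha$, let $k_\beta$
be the largest integer $k$ such that $\beta+k\alpha\in I$. Define the
\emph{level} of a root $\gamma$, relative to $\alpha$, by
$$h(\gamma)=c_\alpha(\gamma)-\sum_{\beta\neq\alpha}k_\beta\,c_\beta(\gamma).$$
A \emph{configuration} at $\alpha$ is a set of roots of one of two types:
\begin{itemize}
\item[I.] a single root of level at least $2$;
\item[II.] two roots $\gamma\neq\gamma'$ of level $1$, such that the only
roots in the plane they span are $\pm\gamma$ and $\pm\gamma'$.
\end{itemize}
It is \emph{positive} if it consists of positive roots.

For $t\in\ft$, let $\Phi_t$ be the set of roots vanishing at $t$. If the
semisimple part of $x$ is conjugate to $t$ we put $\Phi_x=\Phi_t$. This
subsystem is well defined up to the action of $W$.

\begin{theo}\label{main}
The regular Hessenberg variety $X(x)$ is normal if and only if no
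$W$-conjugate of $\Phi_x$ contains a positive configuration at any simple
root.
\end{theo}

For nilpotent elements the criterion can be read on the Dynkin diagram.
Throughout, we use Bourbaki's numbering and coordinates.

\begin{theo}\label{nil}
Let $x$ be regular nilpotent. Then $X(x)$ is normal if and only if
\begin{enumerate}
\item in type $A_n$, no $\alpha_i$ with $1<i<n$ is isolated;
\item in type $B_n$, $n\ge2$, no $\alpha_i$ with $i>1$ is isolated;
\item in types $C_n$ $(n\ge3)$, $D_n$ $(n\ge 4)$, $E_6$, $E_7$, $E_8$ and
$F_4$, the ideal $I$ contains all the roots of height two;
\item in type $G_2$, the ideal $I$ contains the root of height three.
\end{enumerate}
\end{theo}

In particular, outside types $A$ and $B$ a single missing root of height two
destroys normality, in contrast with the theorem of Abe and Insko.

The hypothesis $\Delta\subset I$ is harmless. Without it, $H$ lies in the
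parabolic subalgebra defined by $\Delta\cap I$. The reduced variety $X(x)$ is
then a disjoint union of products of regular Hessenberg varieties of the
simple factors of a Levi subgroup, and the theorems apply to these factors.

\smallskip
Section 2 attaches a simple root, and a grading of $\fg$, to each piece of
codimension one in the Bruhat decomposition of $X(x)$ (Lemmas \ref{cells} and
\ref{roots}). In Section 3 we produce a singular divisor from each positive
configuration (Proposition \ref{sing}). Section 4 proves the converse, and
with it Theorem \ref{main}. In Section 5 we describe the non-normal locus in
the nilpotent case (Proposition \ref{locus}), deduce Theorem \ref{nil}, and
give examples.

\section{Preliminaries}

Choose root vectors $e_\gamma$. For a positive system $\Psi\subset\Phi$, put
$\fb_\Psi=\ft\oplus\fg_\Psi$. We use the following facts from \cite{ko1}.
Regular elements with conjugate semisimple parts are conjugate. For
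$t\in\ft$, the element $t+\sum e_\pi$, where $\pi$ runs over the simple roots
of $\Psi$, is regular, and its semisimple part is conjugate to $t$.

If $y\in\fb_\Psi$ is regular, then $\ad y$ maps $\fb_\Psi$ into $\fg_\Psi$.
Counting dimensions gives $\fz(y)\subset\fb_\Psi$ and
$[y,\fb_\Psi]=\fg_\Psi$. In particular, with $\fn=\fg_{\Phi^+}$, the regular
elements of $t+\fn$ form a single $B$-orbit.

We may assume that $x\in t_0+\fn$, where $t_0$ is any chosen element of $\ft$
conjugate to the semisimple part of $x$. Give $X=X(x)$ the structure of the
zero scheme of the section of $G\times_B(\fg/H)$ defined by $x$. At a point
$gB\in X$, with $y=\Ad(g^{-1})x$, the differential of this section is onto if
and only if $[\fg,y]+H=\fg$. Taking orthogonals for the Killing form, this
means that
\begin{equation}\label{jac}
\fz(y)\cap H^\perp=0,\qquad\text{where }H^\perp=\fg_{\Phi^+\setminus I}.
\end{equation}

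For $w\in W$ put $X_w=X\cap BwB/B$, $\Psi=w^{-1}\Phi^+$, $t=w^{-1}t_0$, and
$$V(\Psi,t)=t+(H\cap\fg_\Psi).$$
Call $y\in V(\Psi,t)$ \emph{degenerate} if $\ad y$ is not injective on
$H^\perp\cap\fg_\Psi$. This is a closed condition. For regular $y$ it says
that \eqref{jac} fails.

The dimension formula below is due to Precup \cite{pr1,pr2}, and reducedness
to Abe, Fujita and Zeng \cite{afz}. We include the argument since it also
gives the last assertion.

\begin{lemm}\label{cells}
The piece $X_w$ is nonempty if and only if $V(\Psi,t)$ contains a regular
element, and it then has dimension $|I|-|\Psi\cap I|$. The scheme $X$ is a
reduced local complete intersection. It is normal if and only if $V(\Psi,t)$
contains a nondegenerate element whenever $X_w\ne\emptyset$ and
$|\Psi\cap I|=1$.
\end{lemm}

\begin{proof}
Lift $w$ to $\dot w\in G$, and consider the set of $b\in B$ such that
$y=\Ad(b\dot w)^{-1}x$ lies in $H$. The map $b\mapsto b\dot wB$ sends it onto
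$X_w$, with fibers of dimension $r+|\Psi\cap\Phi^+|$. The map $b\mapsto y$
sends it onto the open set of regular elements of $V(\Psi,t)$, with fibers of
dimension $r$. Since
$$\dim V(\Psi,t)=|\Psi\cap\Phi^+|+|I|-|\Psi\cap I|,$$
we get the first assertion. The same count shows that the locus of $X_w$
where \eqref{jac} fails has the dimension of $X_w$ if and only if all of
$V(\Psi,t)$ is degenerate.

So $X$ has the expected dimension $|I|$. It is therefore a local complete
intersection, and its smooth points are those satisfying \eqref{jac}. We have
$\Psi\cap I=\emptyset$ only for $\Psi=-\Phi^+$, and then
$H^\perp\cap\fg_\Psi=0$. Thus the piece of top dimension is smooth, and $X$ is
reduced. The last assertion follows from Serre's criterion.
\end{proof}

Now fix $\alpha\in\Delta$, with its level function $h$. For $\beta\ne\alpha$
put $\tb=\beta+k_\beta\alpha\in I$ and
$a_\beta=-\langle\beta,\alpha^\vee\rangle$, so that $0\le k_\beta\le a_\beta$.
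Every root can be written
$$\gamma=h(\gamma)\,\alpha+\sum_{\beta\ne\alpha}c_\beta(\gamma)\,\tb .$$
Hence the roots of level zero form a subsystem of rank $r-1$, with the $\tb$
as simple roots. Let $\fg=\bigoplus_j\fg(j)$ be the grading by level. Then
$\fl=\fg(0)$ is a Levi factor of the maximal parabolic subalgebra
$\bigoplus_{j\ge0}\fg(j)$. As $h(\alpha)=1$, the $\fl$-module $\fg(1)$ is the
first graded piece of its nilradical, so it is irreducible \cite{abs}. We put
$$A=\{\gamma\in\Phi^+,\ h(\gamma)>0\},\qquad K=A\setminus\{\alpha\},\qquad
\lambda(\gamma)=\sum_{\beta\ne\alpha}c_\beta(\gamma).$$
Note that $\lambda(\tb)=1$, that $\lambda(\alpha)=0$, and that $\lambda>0$ on
$K$. The lowest weight $\mu$ of $\fg(1)$ is obtained from $\alpha$ by
subtracting roots $\tb$. So $\lambda(\mu)\le0$, and
\begin{equation}\label{low}
\mu\notin K.
\end{equation}

\begin{lemm}\label{roots}
\begin{enumerate}
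\item We have $A\cap I=\{\alpha\}$.
\item If a positive system $\Psi$ meets $I$ in a single root, that root is
simple. If it is $\alpha$, then $\Psi\cap\Phi^+\subset A$.
\item There is a positive system $\Psi_\alpha$ such that
$\Psi_\alpha\cap\Phi^+=A$ and $V(\Psi_\alpha,t)$ contains a regular element
for every $t\in\ft$.
\item Let $y\in\ft+\fg_A+\fg_{-(I\setminus\{\alpha\})}$ and $\delta\in K$.
Then $[y,e_\delta]$ is a combination of vectors $e_\gamma$ with $\gamma\in A$
and $h(\gamma)\ge h(\delta)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\gamma\in I\setminus\{\alpha\}$ and $c=c_\alpha(\gamma)$. For each
$\beta\ne\alpha$ in the support of $\gamma$, the root
$\beta+\min(a_\beta,c)\alpha$ is below $\gamma$, so
$k_\beta\ge\min(a_\beta,c)$. If $k_\beta\ge c$ for one such $\beta$, then
$h(\gamma)\le0$. Otherwise $k_\beta=a_\beta$ for all of them, and
$h(\gamma)=-c_\alpha(s_\alpha\gamma)\le0$.

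(2) A non-simple root of $I$ is a sum of two roots of $I$. If it lies in
$\Psi$, so does one of these, which gives the first claim. Suppose that
$\Psi\cap I=\{\alpha\}$. A positive root $\gamma$ with $h(\gamma)\le0$ is a
convex combination of $\sum_{\beta\neq\alpha} c_\beta(\gamma)\beta$ and
$\sum_{\beta\neq\alpha} c_\beta(\gamma)\tb$. All these $\beta$ and $\tb$ lie
in $-\Psi$, hence so does $\gamma$.

(3) Let $\Psi_\alpha$ consist of the roots of positive level and the negative
roots of level zero. Its simple roots are the $-\tb$ and the highest weight of
$\fg(1)$. The latter is obtained from $\alpha$ by adding roots $\tb$, so it is
positive. All the simple root vectors of $\Psi_\alpha$ therefore lie in $H$.

(4) This is clear for $y\in\ft+\fg_A$. Let $\gamma\in I\setminus\{\alpha\}$.
By (1) we have $\delta\notin I$, so $\delta\not\le\gamma$. Thus
$\delta-\gamma$ is neither zero nor a negative root. Moreover
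$h(\delta-\gamma)\ge h(\delta)$, again by (1).
\end{proof}

\section{The singular divisors}

By Lemma \ref{roots}, we have $\Psi_\alpha\cap I=\{\alpha\}$ and
$$V(\Psi_\alpha,t)=t+\fg_A+\fg_{-(I\setminus\{\alpha\})},\qquad
H^\perp\cap\fg_{\Psi_\alpha}=\fg_K.$$

\begin{prop}\label{sing}
If $\Phi_t$ contains a positive configuration at $\alpha$, then every
$y\in V(\Psi_\alpha,t)$ is degenerate. Consequently $X(x)$ is not normal if
the semisimple part of $x$ is conjugate to $t$.
\end{prop}

\begin{proof}
Let $E\subset\fg_K$ be the sum of the positive root spaces of level at least
$2$. By Lemma \ref{roots}(4) it is stable under $\ad y$. Since
$y\in t+\fg_{\Psi_\alpha}$, the eigenvalues of $\ad y$ on $E$ are those of
$\ad t$. For a configuration of type I one of them is zero, and we are done.

Now let $\{\gamma,\gamma'\}$ be a positive configuration of type II. Since
degeneracy is a closed condition, we may suppose that $t$ is generic subject
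to $\gamma(t)=\gamma'(t)=0$. Then $\Phi_t=\{\pm\gamma,\pm\gamma'\}$, and
$\ad y$ is invertible on $E$.

All the components of $y$ have nonnegative level. Its component $y_0$ in
$\fl$ is the sum of $t$ and of negative root vectors. It is semisimple,
because no root of $\fl$ vanishes at $t$. Write $\fg(1)=F^+\oplus F^-$
according to the signs of the roots. Then $\ad y_0$ preserves $F^-$, and
induces on $\fg(1)/F^-\simeq F^+$ a semisimple endomorphism with the same
eigenvalues as $\ad t$. Its kernel has dimension two. So it contains a nonzero
vector $z\in F^+$ with no component on $e_\alpha$.

By Lemma \ref{roots}(4), $[y,z]\in\fg_A$. The component of level one of
$[y,z]$ is $[y_0,z]$, which thus lies in $F^+\cap F^-=0$. Hence $[y,z]\in E$,
and $[y,z]=[y,z']$ for some $z'\in E$. The vector $z-z'\in\fg_K$ is nonzero
and commutes with $y$.

For the last assertion, take $w$ with $w^{-1}\Phi^+=\Psi_\alpha$, choose
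$t_0=wt$, and apply Lemmas \ref{cells} and \ref{roots}(3).
\end{proof}

\section{The converse}

We must now show that there is no other obstruction to normality. Put
$f=\sum_{\beta\ne\alpha}e_{-\tb}$, a principal nilpotent element of $\fl$. If
$\Psi\cap I=\{\alpha\}$, then $t+f\in V(\Psi,t)$, and
$H^\perp\cap\fg_\Psi\subset\fg_K$ by Lemma \ref{roots}(2). So it is enough to
prove that $\ad(t+f)$ is injective on $\fg_K$. We do this in two situations.

Call $\alpha$ \emph{tame} if $h\le1$ on $\Phi^+$ and $\lambda$ is injective
on $A$.

\begin{prop}\label{tame}
If $\alpha$ is tame, then $\ad(t+f)$ is injective on $\fg_K$ for every
$t\in\ft$.
\end{prop}

\begin{proof}
Let $0\ne z\in\fg_K\subset\fg(1)$, and let $\delta$ be the root occurring in
$z$ with $\lambda(\delta)$ minimal. By \eqref{low}, $\delta$ is not the lowest
weight of the irreducible module $\fg(1)$, so some $\delta-\tb$ is a root.
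Since $\ad t$ preserves $\lambda$ and $\ad f$ lowers it by one, only the
component of $z$ on $e_\delta$ contributes to the component of $[t+f,z]$ on
$e_{\delta-\tb}$. The latter is therefore nonzero.
\end{proof}

The second situation requires a theorem of Graham \cite{gr}, which extends a
theorem of Kostant \cite{ko1} for representations of the adjoint group. In
terms of multiplicities it says the following. \emph{Let $M$ be an irreducible
finite dimensional module over a semisimple Lie algebra. The subspace of $M$
killed by the centralizer of a principal nilpotent element has dimension equal
to the multiplicity in $M$ of its smallest dominant weight.}

\begin{prop}\label{none}
If $\Phi_t$ contains no configuration at $\alpha$, positive or not, then
$\ad(t+f)$ is injective on $\fg_K$.
\end{prop}

\begin{proof}
Put $y=t+f$. The operator $\ad y$ preserves each $\fg(j)$. It is invertible
for $j\ge2$, since $\Phi_t$ contains no configuration of type I.

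Let us show that its kernel on $\fg(1)$ has dimension at most one. Let $\fm$
be the centralizer of $t$ in $\fl$, and $Z$ the set of roots of level one in
$\Phi_t$. Being regular in $\fl$, the element $y$ is conjugate in $\fl$ to
$t+n$, with $n$ principal nilpotent in $\fm$. So it suffices to see that
$\fg_Z$ is zero or irreducible under a principal $\mathfrak{sl}_2$ of $\fm$.

Let $\gamma\ne\gamma'$ be in $Z$. The roots in their plane belong to $\Phi_t$,
so they have level $-1$, $0$ or $1$. They form an irreducible system, since
$\{\gamma,\gamma'\}$ is not a configuration. This system is thus of type $A_2$
or $B_2$, graded by a minuscule coweight. In both cases $\gamma-\gamma'$
equals $\delta$ or $2\delta$ for a root $\delta$ of $\fm$. The neutral element
of the principal $\mathfrak{sl}_2$, chosen in $\ft$, takes nonzero even values
on the roots of $\fm$. Its eigenvalues on $\fg_Z$ are therefore distinct and
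of the same parity, which proves our claim.

Suppose now that the kernel contains a nonzero $z\in\fg_K\cap\fg(1)$. Then $z$
is a common eigenvector of the centralizer $\mathfrak c$ of $y$ in
$\fl'=[\fl,\fl]$. Grade $\fl'$ and $\fg(1)$ by $\lambda$. The components of
lowest degree of the nonzero elements of $\mathfrak c$ commute with $f$, and
span a space of dimension $\dim\mathfrak c=r-1$. This space is thus the
centralizer of $f$ in $\fl'$, which lies in negative degrees. It follows that
this centralizer kills the component $z_0$ of lowest degree of $z$.

The weights of the $\fl'$-module $\fg(1)$ have multiplicity one. By Graham's
theorem, $z_0$ is a multiple of the lowest weight vector $e_\mu$. This
contradicts \eqref{low}.
\end{proof}

To combine these two propositions we need the list of tame roots. For
$\beta\ne\alpha$ put $d_\beta=a_\beta-k_\beta\ge0$. If $\beta$ is a neighbor
of $\alpha$, its \emph{branch} is the connected component of
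$\Delta\setminus\{\alpha\}$ that contains it.

\begin{prop}\label{list}
The root $\alpha$ is tame if and only if either $\sum d_\beta=0$, or
$\sum d_\beta=1$ and the neighbor $\beta$ with $d_\beta=1$ satisfies one of
the following conditions:
\begin{itemize}
\item[(i)] its branch is of type $A$, with $\beta$ at an end, and $\alpha$ is
not longer than $\beta$;
\item[(ii)] $\Phi$ is of type $B_n$ and
$(\alpha,\beta)=(\alpha_i,\alpha_{i+1})$ for some $i$.
\end{itemize}
Moreover, $c_\beta-c_\alpha\le1$ on $\Phi^+$ for any neighbor $\beta$
satisfying {\rm(i)}.
\end{prop}

\begin{proof}
Put $h'=h\circ s_\alpha=\sum d_\beta c_\beta-c_\alpha$ and
$A'=\{\gamma\in\Phi^+,\ h'(\gamma)>0\}=s_\alpha K$. Since $\lambda$ is
$s_\alpha$-invariant, $\alpha$ is tame if and only if $h'=1$ on $A'$ and
$\lambda$ is injective on $A'$. As $h'(\beta)=d_\beta$ and $\lambda(\beta)=1$,
this forces $\sum d_\beta\le1$. If the sum is zero, $A'$ is empty. So we may
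assume that $h'=c_\beta-c_\alpha$ for a neighbor $\beta$.

\smallskip\noindent\emph{Necessity.} Suppose that $\alpha$ is tame. The
positive roots of the branch that involve $\beta$ belong to $A'$. So they have
$c_\beta=1$, and their heights are distinct. Then $\beta$ is an end of the
branch, as otherwise two of these roots would have height two. The branch has
no trivalent node, since the path from $\beta$ to such a node could be
extended in two ways. Nor is $\beta$ the long end of a diagram $C_m$ with
$m\ge3$, where two of these roots have height three.

Hence the branch is of type $A$, or of type $B_m$, $m\ge2$, with $\beta$ at
the long end. The second case implies (ii). In the first case, either (i)
holds or $\alpha$ is longer than $\beta$. If $\alpha$ is longer, then
$\alpha+2\beta\in A'$ and $\lambda(\alpha+2\beta)=2$, so the branch is reduced
to $\beta$. Also $\alpha+3\beta$ is not a root, since $h'$ would take the
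value $2$ on it. So (ii) holds with $i=n-1$.

\smallskip\noindent\emph{Sufficiency.} Assume (i), and let
$\beta=\beta_1,\dots,\beta_m$ be the branch. The reflections $s_{\beta_j}$ fix
$c_\alpha$, and act by adjacent transpositions on the linear forms
$$c_\alpha-c_{\beta_1},\quad c_{\beta_1}-c_{\beta_2},\quad\dots,\quad
c_{\beta_{m-1}}-c_{\beta_m},\quad c_{\beta_m}.$$
The last form is nonnegative on the roots with $c_\alpha>0$, hence so is the
first. Thus the positive roots with $c_\beta>c_\alpha$ are the sums
$\beta_1+\dots+\beta_j$. This gives tameness, and also the last assertion.

Assume (ii). Then $h'$ is the coefficient of $\e_{i+1}$, and $A'$ is the chain
\begin{multline*}
\e_{i+1}-\e_{i+2}<\dots<\e_{i+1}-\e_n<\e_{i+1}<\e_{i+1}+\e_n<\cdots\\
\cdots<\e_{i+1}+\e_{i+2}<\e_{i+1}+\e_i<\dots<\e_{i+1}+\e_1.
\end{multline*}
No two consecutive terms differ by a multiple of $\alpha$, so $\lambda$
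increases strictly along it.
\end{proof}

\begin{lemm}\label{wild}
Suppose that $\alpha$ is not tame. Then there is a positive configuration at
$\alpha$. Moreover, every configuration at $\alpha$ contains a $W$-conjugate
of a positive one.
\end{lemm}

\begin{proof}
Suppose that there is no positive configuration of type I. Then $A$ contains
two distinct roots $\gamma,\gamma'$ of level one with
$\lambda(\gamma)=\lambda(\gamma')$, and their sum is not a root. If they did
not form a configuration, then $\gamma-\gamma'$ or $\frac12(\gamma-\gamma')$
would be a root, as one sees in $A_2$, $B_2$ and $G_2$. But no root has
$h=\lambda=0$. This proves the first assertion.

If all the $k_\beta$ vanish, then $h=c_\alpha$ and every configuration is
positive. Assume that some $k_\beta$ is nonzero. By Proposition \ref{list},
$\Phi$ is not of type $A$ or $B$, and only the cases below can occur. We write
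$k_j$ for $k_{\alpha_j}$.

\smallskip\noindent\emph{First case.} The type is $C_n$ with $1<i<n$, or $D_n$
with $1<i<n-1$; we have $\alpha=\alpha_i$, and the only nonzero $k_j$ is
$k_{i-1}=1$. Then $h$ is the coefficient of $\e_i$. In type $C$ the only
configuration is $\{2\e_i\}$, which is positive. In type $D$ the
configurations are the pairs $\{\e_i\pm\e_a\}$, $a\ne i$. They are all
conjugate to the positive pair $\{\e_i\pm\e_n\}$.

\smallskip\noindent\emph{Second case.} The type is $C_n$, with
$\alpha=\alpha_{n-1}$, $k_{n-2}=0$ and $k_n=1$. Put $u_n=-\e_n$, and
$u_a=\e_a$ for $a<n$. The roots of positive level are the $u_a+u_b$, all of
level one, and $2u_n$ is the only negative one. A configuration containing it
has the form $\{2u_n,u_a+u_b\}$ with $a,b,n$ distinct. It is conjugate to the
positive configuration $\{2u_a,u_n+u_b\}$.

\smallskip\noindent\emph{Third case.} The type is $D_n$, with
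$\alpha=\alpha_{n-2}$, and the only nonzero $k_j$ is $k_{n-1}$ or $k_n$. By
symmetry, suppose that it is $k_{n-1}$. Put $u_{n-1}=-\e_{n-1}$, and
$u_a=\e_a$ otherwise. The roots of positive level are the $u_a+u_b$ with
$a\ne b$, all of level one, and $u_{n-1}+u_n$ is the only negative one. A
configuration $\{u_{n-1}+u_n,u_a+u_b\}$ is conjugate to the positive
configuration $\{u_{n-1}+u_a,u_n+u_b\}$.

\smallskip\noindent\emph{Fourth case.} The type is exceptional. Then exactly
one $k_\beta$ is nonzero, it is equal to $1$, and $\beta$ satisfies (i).
Indeed, in type $E$ the neighbor $\beta$ must be farther from the trivalent
node than $\alpha$. In type $F_4$ the pair $(\alpha,\beta)$ must be
$(\alpha_2,\alpha_1)$, $(\alpha_3,\alpha_2)$ or $(\alpha_3,\alpha_4)$. In type
$G_2$ the root $\alpha$ must be short.

So $h=c_\alpha-c_\beta$. By the last assertion of Proposition \ref{list},
negative roots have level at most one, and all configurations of type I are
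positive. There are none of type II in $G_2$. In types $E$ and $F_4$ there is
a single conjugacy class of parabolic subsystems with two nodes and no edge,
and such a subsystem contains a root of each length. So a configuration of
type II contains a conjugate of every configuration, in particular of a
positive one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Proposition \ref{sing}. Suppose that it holds,
and consider a piece $X_w$ with $|\Psi\cap I|=1$. By Lemma \ref{roots}(2),
$\Psi\cap I=\{\alpha\}$ with $\alpha$ simple. If $\alpha$ is tame, Proposition
\ref{tame} applies. If not, Lemma \ref{wild} shows that $\Phi_t$ contains no
configuration at $\alpha$, and Proposition \ref{none} applies. In both cases
$t+f\in V(\Psi,t)$ is nondegenerate. By Lemma \ref{cells}, $X(x)$ is normal.
\end{proof}

\section{The nilpotent case}

Let $x\in\fn$ be regular nilpotent. The nonempty pieces $X_w$ are then affine
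spaces \cite{pr1}. Let $D_\alpha$ be the closure of the one for which
$w^{-1}\Phi^+=\Psi_\alpha$.

\begin{prop}\label{locus}
The irreducible components of the non-normal locus of $X(x)$ are the divisors
$D_\alpha$, where $\alpha$ runs over the simple roots that are not tame.
\end{prop}

\begin{proof}
Since $X(x)$ is Cohen--Macaulay, its non-normal locus is the union of the
divisors contained in its singular locus. The open piece is smooth, so each of
these is the closure of a piece $X_w$ with $\Psi\cap I=\{\alpha\}$ for some
$\alpha$.

As $V(\Psi,0)$ contains a regular element, the simple roots of $\Psi$ lie in
$\Phi^+\cup(-I)$. By Lemma \ref{roots}(2), they lie in
$A\cup-(I\setminus\{\alpha\})$, which is contained in $\Psi_\alpha$. Hence
$\Psi=\Psi_\alpha$. If $\alpha$ is tame, $X(x)$ is smooth at the generic point
of $D_\alpha$ by Proposition \ref{tame}. If not, it is singular along
$D_\alpha$ by Lemma \ref{wild} and Proposition \ref{sing}.
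\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
We must decide when all the simple roots are tame, using Proposition
\ref{list}.

In types $A$ and $B$ every neighbor of every node satisfies (i) or (ii). So
$\alpha$ is tame if and only if $\sum d_\beta\le1$. Now $\sum a_\beta\le1$ at
the ends of $A_n$ and at the node $\alpha_1$ of $B_n$, while $\sum a_\beta=2$
at all the other nodes. This gives (1) and (2).

Consider the types in (3). If $I$ contains the roots of height two, then
$d_\beta\ne0$ is possible only when $\alpha$ is short and $\beta$ is long. In
that case $d_\beta=1$ and (i) holds, so all the simple roots are tame.
Conversely, let $\alpha$ and $\beta$ be neighbors with $\alpha+\beta\notin I$.
If both were tame, (i) would hold for both $(\alpha,\beta)$ and
$(\beta,\alpha)$, and $\Phi$ would be of type $A$.

In type $G_2$, let $\alpha$ be short and $\beta$ long. Then $\alpha$ is tame
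if and only if $k_\beta\ge2$, that is $2\alpha+\beta\in I$. This implies
$\alpha+\beta\in I$, so that $\beta$ is tame as well.
\end{proof}

By Theorem \ref{main}, if the nilpotent variety is normal then so is every
$X(x)$. Suppose that it is not. The criterion is again easy to make explicit,
and we give three examples.
\begin{itemize}
\item In type $A$, only configurations of type II occur, and all pairs of
orthogonal roots are conjugate. So $X(x)$ is normal if and only if the matrix
$x$ has at most one multiple eigenvalue, of multiplicity at most three.
\item In type $B$, the root $\e_1+\e_2$ is a configuration at any isolated
$\alpha_i$ with $i>1$, and every configuration there contains a long root. So
$X(x)$ is normal if and only if $\Phi_x$ contains no long root.
\item In type $E_8$ there is no minuscule coweight, so configurations of type
I exist at every node. By Lemma \ref{wild}, $X(x)$ is normal if and only if
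$x$ is semisimple.
\end{itemize}

Finally, normality does not imply that the singularities are rational. For
$x=\sum_{\alpha\in\Delta}e_\alpha$, the intersection of $X(x)$ with the
opposite big cell is a weighted homogeneous complete intersection. Its
variables have degrees $\mathrm{ht}\,\gamma$ for $\gamma\in\Phi^+$, and its
equations have degrees $\mathrm{ht}\,\gamma+1$ for $\gamma\in\Phi^+\setminus I$.
Its $a$-invariant is therefore
$$|\Phi^+\setminus I|-\sum_{\gamma\in I}\mathrm{ht}\,\gamma,$$
and this must be negative if the singularities are rational \cite{fl}. Take
$G=SL_n$, and for $I$ the roots of height at most two. The variety is normal,
but the $a$-invariant is $\binom{n-2}{2}-(3n-5)$, which is positive for
$n\ge10$.

\begin{thebibliography}{99}

\bibitem{afz} H. Abe, N. Fujita, H. Zeng, \emph{Geometry of regular Hessenberg
varieties}, Transform. Groups 25 (2020).

\bibitem{ai} H. Abe, E. Insko, \emph{On singularity and normality of regular
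nilpotent Hessenberg varieties}, arXiv:2212.13817.

\bibitem{abs} H. Azad, M. Barry, G. Seitz, \emph{On the structure of parabolic
subgroups}, Comm. Algebra 18 (1990).

\bibitem{dps} F. De Mari, C. Procesi, M. A. Shayman, \emph{Hessenberg
varieties}, Trans. Amer. Math. Soc. 332 (1992).

\bibitem{fl} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten},
Arch. Math. 36 (1981).

\bibitem{gr} W. Graham, \emph{Functions on the universal cover of the
principal nilpotent orbit}, Invent. Math. 108 (1992).

\bibitem{ipw} E. Insko, M. Precup, A. Woo, \emph{Regular Hessenberg varieties
for the minimal indecomposable Hessenberg space}, arXiv:2411.17487.

\bibitem{iy} E. Insko, A. Yong, \emph{Patch ideals and Peterson varieties},
Transform. Groups 17 (2012).

\bibitem{ko1} B. Kostant, \emph{Lie group representations on polynomial
rings}, Amer. J. Math. 85 (1963).

\bibitem{ko2} B. Kostant, \emph{Flag manifold quantum cohomology, the Toda
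lattice, and the representation with highest weight $\rho$}, Selecta Math. 2
(1996).

\bibitem{pr1} M. Precup, \emph{Affine pavings of Hessenberg varieties for
semisimple groups}, Selecta Math. 19 (2013).

\bibitem{pr2} M. Precup, \emph{The Betti numbers of regular Hessenberg
varieties are palindromic}, Transform. Groups 23 (2018).

\end{thebibliography}

\end{document}
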